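\documentclass[11pt, letterpaper, leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{question}{Question}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{On the inverse problem for the harmonic measure of level sets of conformal maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a conformal map $\psi$ of $\mathbb D$ onto $D$ with $\psi(0)=0$, let $W_D(\alpha)$ be the harmonic measure at $0$ of the level set $\{|\psi|=\alpha\}$. K. Stephenson asked which functions arise in this way and whether $W_D$ determines $D$, in particular for circularly symmetric $D$. We characterize these functions up to bounded factors: the only restriction is that $\sqrt\alpha\,W_D(\alpha)$ be almost decreasing. We prove that starlike circularly symmetric domains with the same function coincide, with no assumption on their boundaries. If $W_D(e^t)=\frac4\pi\arctan e^{-L(t)/2}$ is prescribed with $L$ convex, then Beurling's inequality is the only obstruction to an exact solution, and there is precisely one simply connected circularly symmetric solution. It follows that, without circular symmetry, arbitrarily many essentially different starlike domains can have the same function.
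\end{abstract}

\maketitle

\section{Introduction}\label{section1}

We study a problem of K. Stephenson \cite[Problem 6.116]{HL} on the recovery of a domain from harmonic measure. Throughout, $D\ne\mathbb C$ is a simply connected domain containing $0$, and $\psi$ maps the unit disk $\mathbb D$ conformally onto $D$ with $\psi(0)=0$. For $\alpha>0$ put
\[F_\alpha=\{z\in\mathbb D:|\psi(z)|=\alpha\},\qquad W_D(\alpha)=\omega_{\mathbb D}(0,F_\alpha).\]
Here $\omega_G(z,E)$ is the harmonic measure of a relatively closed subset $E$ of a domain $G$, that is, the probability that Brownian motion from $z$ hits $E$ before it leaves $G$. Thus $W_D(\alpha)$ is the probability of reaching the circle of radius $\alpha$ inside $D$. The function $W_D$ is nonincreasing and right-continuous.

This function governs the growth of $\psi$. Indeed, $\psi\in H^p(\mathbb D)$ if and only if $\int_1^\infty\alpha^{p-1}W_D(\alpha)\,d\alpha<\infty$ (see \cite{Es} and \cite[p. 33]{Co}). Poggi-Corradini \cite[p. 36]{Co} asked whether $W_D(\alpha)$ is comparable to $e^{-d_{\mathbb D}(0,F_\alpha)}$, where $d_{\mathbb D}$ is the hyperbolic distance. Karafyllia \cite{Ka} showed by two examples that it need not be. This leaves the question of how $W_D$ can actually behave, and of how much of the geometry of $D$ it records. For simply connected domains, Stephenson's problem contains the following two questions.

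\begin{question}\label{q1} Which functions are of the form $W_D$?
\end{question}

\begin{question}\label{q2} If $W_{D_1}=W_{D_2}$, must $D_1$ and $D_2$ be essentially the same?
\end{question}

Stephenson suggested beginning with circularly symmetric domains. These meet each circle $\{|z|=\alpha\}$ in the whole circle, the empty set, or an open arc with midpoint $\alpha$.

The progress recorded in \cite[Update 6.116]{HL} concerns the analogous questions for a different function, the distribution of the modulus of the \emph{exit point} of Brownian motion; see Walden and Ward \cite{WW}, Snipes and Ward \cite{SW}, Barton and Ward \cite{BW}, and also \cite{MM}. The function $W_D$ describes the \emph{maximum} modulus along the path. It involves a different subdomain for each $\alpha$, and it need not even be comparable to the tail of the exit distribution \cite{Ka2}. We know of no earlier existence or uniqueness theorems of the kind below for $W_D$ itself.

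Our first result answers Question \ref{q1} up to bounded factors, which is the accuracy that matters for Hardy spaces.

\begin{theorem}\label{order} Let $w:[1,\infty)\to(0,\infty)$ be right-continuous. The following are equivalent.
\begin{enumerate}
\item There are a simply connected domain $D$ and a constant $C_1$ such that $C_1^{-1}w\le W_D\le C_1w$ on $[1,\infty)$.
\item There is a constant $C_2$ such that $\sqrt\beta\,w(\beta)\le C_2\sqrt\alpha\,w(\alpha)$ whenever $1\le\alpha\le\beta$.
\end{enumerate}
If $w(1)=1$ and $C_2=1$, then $C_1$ can be taken to be an absolute constant.
\end{theorem}

The remaining results are exact. Starlike always means starlike with respect to $0$.

\begin{theorem}\label{unique} Let $D_1$ and $D_2$ be starlike and circularly symmetric, and let $0<R\le\infty$. If $W_{D_1}=W_{D_2}$ on $(0,R)$, then
\[D_1\cap\{|z|<R\}=D_2\cap\{|z|<R\}.\]
\end{theorem}

No regularity is assumed. The difficulty is that the two boundaries may cross infinitely often, so that no inclusion between the domains is available, even locally.

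When $\dist(0,\partial D)=1$, the Beurling--Nevanlinna projection theorem gives
\begin{equation}\label{BN}
W_D(e^t)\le\frac4\pi\arctan e^{-t/2},\qquad t\ge0,
\end{equation}
with equality for $\mathbb C\setminus(-\infty,-1]$. For a large class of functions this turns out to be the only obstruction, and uniqueness holds without assuming starlikeness.

\begin{theorem}\label{exact} Let $0<T\le\infty$, and let $L$ be a convex function on $[0,T)$ with $L(0)=0$ and $L>0$ on $(0,T)$. Define
\[w(e^t)=\frac4\pi\arctan e^{-L(t)/2},\qquad 0\le t<T,\]
with $w=1$ on $(0,1)$ and $w=0$ on $[e^T,\infty)$. Then $w=W_D$ for some simply connected domain $D$ if and only if $L(t)\ge t$ for all $t$. In that case there is exactly one simply connected circularly symmetric domain with $W_D=w$, and it is starlike.
\end{theorem}

Consequently, the answer to Question \ref{q2} is negative in general, and $W_D$ does not determine the symmetries of $D$.

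\begin{corollary}\label{many} Suppose in Theorem \ref{exact} that $L(t)\ge Nt$ for a positive integer $N$. Then there are starlike domains $D_1,\dots,D_N$ with $W_{D_n}=w$ such that exactly $n$ rotations about $0$ preserve $D_n$. For example, the doubly slit plane $\mathbb C\setminus((-\infty,-1]\cup[1,\infty))$ has the same function, $\frac4\pi\arctan(1/\alpha)$ for $\alpha\ge1$, as a circularly symmetric domain.
\end{corollary}

In Section \ref{section2} we express $W_D$, for circularly symmetric $D$, through the capacity of a condenser. Section \ref{section3} contains the two main tools, a comparison principle for the \emph{increments} of this capacity and a concavity lemma. The three theorems are proved in Sections \ref{section4}, \ref{section5} and \ref{section6}.

\begin{remark} Theorem \ref{order} shows that the inequality proposed by Poggi-Corradini fails by an arbitrarily large margin. For unbounded $D$ the function $e^{-d_{\mathbb D}(0,F_\alpha)}$ is continuous, and it is at most $\frac\pi2W_D(\alpha)$ by \cite[(1.2)]{Ka}. Hence
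\[\lim_{\alpha\uparrow n}\omega_{\mathbb D}(0,F_\alpha)\,e^{d_{\mathbb D}(0,F_\alpha)}\ge\frac2\pi\,\frac{W_D(n-)}{W_D(n)},\qquad n=2,3,\dots,\]
and the right side can be made to exceed any prescribed sequence.
\end{remark}

\begin{remark} We do not settle Stephenson's problem in full. An exact description of all the functions $W_D$ remains open, as does uniqueness for circularly symmetric domains outside the cases covered by Theorems \ref{unique} and \ref{exact}. Multiply connected domains are not considered here.
\end{remark}

\section{Preliminary results and notations}\label{section2}

\subsection{The projection theorem}

The Beurling--Nevanlinna theorem (see \cite[ch. 3]{Ahl}, \cite[ch. III]{GM}) states that $\omega_{\mathbb D}(z,E)\ge\omega_{\mathbb D}(|z|,E^*)$ for relatively closed $E\subset\mathbb D$, where $E^*=\{-|\zeta|:\zeta\in E\}$. Also $\omega_{\mathbb D}(0,(-1,-r])=1-\frac4\pi\arctan\sqrt r$. This gives (\ref{BN}), and it shows that $\dist(0,\partial D)=\sup\{\alpha:W_D(\alpha)=1\}$. After a M\"obius transformation it also gives
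\begin{equation}\label{beur}
\omega_D\big(z,D\cap\{|\zeta|=\beta\}\big)\le\frac4\pi\arctan\sqrt{2\alpha/\beta}\le2\sqrt{\alpha/\beta}
\end{equation}
whenever $\dist(0,\partial D)\le\alpha<\beta$, $z\in D$ and $|z|\le\alpha$.

\subsection{Profiles and capacities}

A \emph{profile} is a lower semicontinuous function $\theta:[0,T)\to(0,\pi]$. Apart from $\mathbb D$, the simply connected circularly symmetric domains with $\dist(0,\partial D)=1$ are exactly the domains
\[D_\theta=\mathbb D\cup\{e^{x+iy}:0\le x<T,\ |y|<\theta(x)\}.\]
The domain $D_\theta$ is starlike if and only if $\theta$ is nonincreasing. For a nonincreasing function, lower semicontinuity means right-continuity. Comparison with a disk gives
\begin{equation}\label{disk}
W_{D_\theta}(e^t)\le\theta(t)/\pi,\quad\text{with equality for }t=0.
\end{equation}

We work in the variable $\zeta=x+iy=\log z$. For $0<t<T$ let
\[S_t=(-\infty,t)\times(0,\pi),\qquad K_t(\theta)=\{0\le x\le t,\ \theta(x)\le y\le\pi\},\qquad Q_t=S_t\setminus K_t(\theta),\]
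and write $\mathcal E_t(u)=\iint_{S_t}|\nabla u|^2$. A continuous function $u$ on $\overline{S_t}$ with weak gradient in $L^2$ is \emph{admissible} for $(\theta,t)$ if $u=0$ on $\{y=0\}$ and $u=1$ on $K_t(\theta)$. Define
\[m_\theta(t)=\min\{\mathcal E_t(u):u\text{ is admissible for }(\theta,t)\}.\]

To identify the minimizer, let $\widetilde K$ be the union of $\{|z|\le e^t\}\setminus D_\theta$ and its reflection in $\{|z|=e^t\}$. The continua $[0,\infty]$ and $\widetilde K$ bound a ring domain. Its potential is the continuous function on the sphere which is harmonic in the ring and equals $0$ on $[0,\infty]$ and $1$ on $\widetilde K$. By symmetry and Dirichlet's principle, the ring has capacity $4m_\theta(t)$, and its potential, written in the variable $\zeta$, is the unique minimizer. We denote it by $p_{\theta,t}$. We use two standard facts.

\smallskip
\emph{Monotonicity.} If $\theta\le\vartheta$ on $[0,t]$, then $p_{\theta,t}\ge p_{\vartheta,t}$ and $m_\theta(t)\ge m_\vartheta(t)$. If the capacities are equal, then $\theta=\vartheta$ on $[0,t]$. Indeed, the minimizers then coincide, and a potential equals $1$ exactly on $\widetilde K$.

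\smallskip
\emph{Continuity.} If $t_n\to t>0$ and $K_{t_n}(\theta_n)\to K_t(\theta)$ in the Hausdorff metric, then the potentials converge uniformly and $m_{\theta_n}(t_n)\to m_\theta(t)$. Indeed, the projection theorem makes the potentials equicontinuous on the sphere, every limit solves the limiting Dirichlet problem, and the capacity is the flux across a fixed curve.

\subsection{The slit plane as a model}

Take $\theta\equiv\pi$, and write $\mu(s)=m_\pi(s)$ and $P_s=p_{\pi,s}$. Then $P_s=\IM\Phi_s$, where $\Phi_s$ is real on $\mathbb R$ and
\begin{equation}\label{Phi}
\Phi_s'(\zeta)=\frac{c(s)}{\sqrt{\cosh s+\cosh(\zeta-s)}}=\frac{c(s)}{\sqrt{2\cosh(\zeta/2)\cosh(\zeta/2-s)}}.
\end{equation}
The constant $c(s)>0$ is chosen so that $\Phi_s$ maps $S_s$ onto a rectangle of height $1$. The vertices correspond to $-\infty$, $s$, $s+i\pi$ and $i\pi$. In particular,
\begin{equation}\label{Py}
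\partial_yP_s(s,y)=\frac{c(s)}{\sqrt{\cosh s+\cos y}}.
\end{equation}

Let $\mathcal K(s)$ be the complete elliptic integral of the first kind with modulus $1/\cosh(s/2)$, and let $\mathcal K^*(s)$ be the complementary integral. The length of the rectangle is $\mu=\mathcal K^*/\mathcal K$. So $\mu$ is an increasing homeomorphism of $[0,\infty)$, smooth on $(0,\infty)$. The classical formulas for these integrals \cite[ch. 3, 5]{AVV} give
\begin{equation}\label{mu}
\mu'(s)=\frac{\pi}{4\tanh(s/2)\,\mathcal K(s)^2}=\int_0^\pi\big(\partial_yP_s(s,y)\big)^2dy,\qquad \mathcal K(s)=\log\frac8s+o(1)\quad(s\to0).
\end{equation}
Since $s/\tanh(s/2)$ increases and $\mathcal K$ decreases,
\begin{equation}\label{ratio}
\frac{s_1\mu'(s_1)}{s_2\mu'(s_2)}\le\frac{\mathcal K(s_2)}{\mathcal K(s_1)}\le1,\qquad0<s_1\le s_2.
\end{equation}

For any profile, define $\ell_\theta$ on $[0,T)$ by
\[W_{D_\theta}(e^t)=\frac4\pi\arctan e^{-\ell_\theta(t)/2}.\]
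We claim that
\begin{equation}\label{ml}
m_\theta(t)=\mu(\ell_\theta(t)).
\end{equation}
Regard $Q_t$ as a quadrilateral whose vertices are the prime ends at $-\infty$, $t$, $t+i\theta(t)$ and $i\pi$. Its module is $m_\theta(t)$. If $\mu(s)=m_\theta(t)$, there is therefore a conformal map $f_t:Q_t\to S_s$ preserving the vertices. By reflection, $\exp\circ f_t\circ\log$ maps $D_\theta\cap\{|z|<e^t\}$ onto $\{|z|<e^s\}\setminus(-e^s,-1]$. It fixes $0$, and it takes the arc $D_\theta\cap\{|z|=e^t\}$ onto the outer circle less a point. Conformal invariance gives $s=\ell_\theta(t)$, as claimed. Moreover,
\[p_{\theta,t}=P_{\ell_\theta(t)}\circ f_t\quad\text{in }Q_t.\]
We use (\ref{ml}) to define $m_\theta(0)$. Both $\ell_\theta$ and $m_\theta$ are nondecreasing and right-continuous. We write $dm_\theta$ for the Stieltjes measure of $m_\theta$ on $(0,T)$, and we put
\[J_\theta(t)=\int_0^{\theta(t)}\big(\partial_yp_{\theta,t}(t,y)\big)^2dy\in(0,\infty].\]

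\section{Auxiliary lemmas}\label{section3}

The first lemma is an application of the method of moving planes.

\begin{lemma}\label{convex} If $\theta$ is a nonincreasing profile and $t>0$, then the functions $\IM f_t(t+iy)$ and $p_{\theta,t}(t,y)$ are increasing and convex for $0<y<\theta(t)$.
\end{lemma}

\begin{proof} Extend $\eta=\IM f_t$ by $\pi$ on $K_t(\theta)$, and then evenly across $x=t$. The resulting function is superharmonic in the strip $0<y<\pi$, and harmonic off $K_t(\theta)$ and its mirror image. It equals $0$ on $y=0$ and $\pi$ on $y=\pi$.

Fix $s<t$. Since $\theta$ is nonincreasing, $\eta(2s-x,y)=\pi$ whenever $(x,y)\in K_t(\theta)$ and $x\le s$. Hence $\eta(2s-x,y)-\eta(x,y)$ is bounded and superharmonic in $Q_t\cap\{x<s\}$, and it vanishes at all finite boundary points. It is therefore nonnegative, so $\eta_x(s,y)\ge0$.

On the segment $x=t$, $0<y<\theta(t)$, we have $\eta_x=0$. It follows that $\eta_{yy}=-\eta_{xx}\ge0$ there. Also $\eta_y>0$ there, since $f_t$ is conformal across the segment. The assertion for $p_{\theta,t}$ follows because, by (\ref{Py}), $P_s(s,\cdot)$ is increasing and convex.
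\end{proof}

\begin{lemma}\label{oned} Let $\varphi$ be continuous, increasing and convex on $[0,\beta]$. Let $v$ be absolutely continuous, with $v\le\varphi$ and with equality at $0$ and $\beta$. Then $\int_0^\beta(v')^2\ge\int_0^\beta(\varphi')^2$.
\end{lemma}

\begin{proof} The function $g=\min(\varphi',n)$ is nondecreasing, so $\int g(v'-\varphi')=\int(\varphi-v)\,dg\ge0$. Therefore
\[\int(v')^2\ge\int(2gv'-g^2)\ge\int(2g\varphi'-g^2)\ge\int g^2.\]
Let $n\to\infty$.
\end{proof}

\begin{lemma}\label{dini} For every profile and every $t\in(0,T)$,
\[J_\theta(t)\le\liminf_{h\downarrow0}\frac{m_\theta(t+h)-m_\theta(t)}h.\]
In particular, $J_\theta$ is finite almost everywhere.
\end{lemma}

\begin{proof} The restriction of $p_{\theta,t+h}$ is admissible for $(\theta,t)$. So the Dirichlet integral of $p_{\theta,t+h}$ over $S_{t+h}\setminus S_t$ is at most $m_\theta(t+h)-m_\theta(t)$. Hence there is $x_h\in(t,t+h)$ such that $v_h=p_{\theta,t+h}(x_h,\cdot)$ is absolutely continuous and
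\[\int_0^\pi(v_h')^2\le\frac{m_\theta(t+h)-m_\theta(t)}h.\]
The compact sets $K_{t+h}(\theta)$ decrease to $K_t(\theta)$. By continuity, $v_h\to p_{\theta,t}(t,\cdot)$ uniformly. The lemma follows from the lower semicontinuity of $\int(v')^2$.
\end{proof}

The next lemma is the comparison principle. A larger domain has smaller capacity, but this capacity grows at least as fast wherever the two profiles touch. Only the smaller domain has to be starlike. The proof combines Lemmas \ref{convex} and \ref{oned} with the maximum--minimum identity familiar from the strong subadditivity of capacity.

\begin{lemma}\label{compare} Let $\theta\le\vartheta$ be profiles on $[0,T)$, with $\theta$ nonincreasing.
\begin{enumerate}
\item We have $dm_\theta\le dm_\vartheta$ on the set $\{t\in(0,T):\theta(t)=\vartheta(t)\}$.
\item If $a>0$, $\theta(a)=\vartheta(a)$ and $\theta$ is constant on $[a,a+h]$, then $m_\theta(a+h)-m_\theta(a)\le hJ_\vartheta(a)$.
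\end{enumerate}
\end{lemma}

\begin{proof} For $a>0$ let $v$ be the function equal to $p_{\theta,a}(x,y)$ for $x\le a$ and to $p_{\theta,a}(a,y)$ for $x\ge a$. Then
\begin{equation}\label{ext}
\mathcal E_b(v)=m_\theta(a)+(b-a)J_\theta(a),\qquad b>a.
\end{equation}

For (2) we may assume that $J_\vartheta(a)<\infty$. We have $p_{\vartheta,a}(a,\cdot)\le p_{\theta,a}(a,\cdot)$, with equality at $0$ and $\theta(a)$. Lemmas \ref{convex} and \ref{oned} give $J_\theta(a)\le J_\vartheta(a)$. Since $v$ is admissible for $(\theta,a+h)$, assertion (2) follows from (\ref{ext}).

For (1), we first show that
\begin{equation}\label{incr}
m_\theta(b)-m_\theta(a)\le m_\vartheta(b)-m_\vartheta(a)\quad\text{if }\theta=\vartheta\text{ on }[a,b]\subset(0,T).
\end{equation}
By Lemma \ref{dini} and right-continuity we may assume that $J_\theta(a)<\infty$. Let $u=p_{\vartheta,b}$. Then $\max(u,v)$ is admissible for $(\theta,b)$, and $\min(u,v)$ is admissible for $(\vartheta,a)$.

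For $a<x<b$ we have $\vartheta(x)=\theta(x)\le\theta(a)$, and so $u(x,\theta(a))=1$. Thus the section $\min(u,v)(x,\cdot)$ lies below the convex function $p_{\theta,a}(a,\cdot)$ on $[0,\theta(a)]$ and has the same end values. Lemma \ref{oned} yields
\[\mathcal E_b(\min(u,v))\ge m_\vartheta(a)+(b-a)J_\theta(a).\]
Now $\mathcal E_b(\max(u,v))+\mathcal E_b(\min(u,v))=\mathcal E_b(u)+\mathcal E_b(v)$. By (\ref{ext}),
\[m_\theta(b)+m_\vartheta(a)+(b-a)J_\theta(a)\le m_\vartheta(b)+m_\theta(a)+(b-a)J_\theta(a),\]
which is (\ref{incr}).

Next let $E\subset(0,T)$ be a compact set on which $\theta=\vartheta$. For large $n$, its closed $1/n$-neighborhood $E_n$ is a finite union of intervals in $(0,T)$. Let $\vartheta_n$ equal $\theta$ on $E_n$ and $\vartheta$ elsewhere. This is a profile, and $K_t(\vartheta_n)$ decreases to $K_t(\vartheta)$. So $m_{\vartheta_n}\to m_\vartheta$ at every point of $(0,T)$. Fix $k$ and let $[a_i,b_i]$ be the components of $E_k$. For $n\ge k$, applying (\ref{incr}) to $\theta,\vartheta_n$ on each component of $E_n$ gives
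\[dm_\theta(E)\le\sum_i\big(m_{\vartheta_n}(b_i)-m_{\vartheta_n}(a_i)\big).\]
Letting $n\to\infty$ and then $k\to\infty$, we obtain $dm_\theta(E)\le dm_\vartheta(E)$. Inner regularity completes the proof.
\end{proof}

\begin{lemma}\label{concave} If a nonincreasing profile $\theta$ is constant on $[a,b)$, then $\ell_\theta$ is concave on $[a,b)$.
\end{lemma}

\begin{proof} The function $\ell_\theta$ is continuous on $[a,b)$. It suffices to find, for each $t\in(a,b)$, a number $A$ such that
\begin{equation}\label{support}
\ell_\theta(t+h)\le\ell_\theta(t)+Ah+O(|h|^3),\qquad h\to0.
\end{equation}
Indeed, a continuous function whose upper second symmetric derivative is everywhere nonpositive is concave.

Put $s=\ell_\theta(t)$, $P=P_s$ and $q=\partial_sP_s$. In (\ref{Phi}), the factor which is singular at $i\pi$ does not depend on $s$, and $\Phi_s'$ decays exponentially at $-\infty$. Hence, for small $|k|$, the function $P+kq$ is admissible for $(\pi,s+k)$, and it differs from the minimizer $P_{s+k}$ by $O(k^2)$ in the Dirichlet norm. The minimizer is orthogonal to this difference. Therefore
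\begin{equation}\label{model}
\mathcal E_{s+k}(P+kq)=\mu(s+k)+O(k^4).
\end{equation}

Near $x=t$ the domain $Q_t$ is a rectangle, so $f_t$ extends conformally across its closed right side. On this side let $\eta=\IM f_t$, and regard $\sigma=d\eta/dy$ as a function of $\eta\in[0,\pi]$. By Lemma \ref{convex}, $\sigma$ is nondecreasing. In the integrals below, $P_y$ and $q_y$ are evaluated at $(s,\eta)$. Define $A$ by
\[\int_0^\pi P_y^2\,\sigma\,d\eta=A\int_0^\pi P_y^2\,d\eta=A\mu'(s).\]

For small $h$ of either sign, $u_h=(P+Ahq)\circ f_t$, extended by $1$ on $K_{t+h}(\theta)$, is admissible for $(\theta,t+h)$. Split its Dirichlet integral at $x=t$. By conformal invariance and orthogonality, $\mathcal E_t(u_h)=\mu(s)+A^2h^2\mathcal E_s(q)$. In the remaining part we use Taylor's formula, noting that $P\circ f_t$ is even about $x=t$. This gives
\begin{equation}\label{expand}
\mathcal E_{t+h}(u_h)=\mu(s)+Ah\mu'(s)+h^2\Big(A^2\mathcal E_s(q)+2A\int_0^\pi P_yq_y\,\sigma\,d\eta\Big)+O(|h|^3).
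\end{equation}
Differentiate (\ref{Py}) in $s$. Since $P_{xy}=0$ on $x=s$, we get
\[\frac{q_y}{P_y}=\frac{c'(s)}{c(s)}-\frac{\sinh s}{2(\cosh s+\cos\eta)},\]
which decreases in $\eta$. Chebyshev's integral inequality for the measure $P_y^2\,d\eta$ gives
\[\int_0^\pi P_yq_y\,\sigma\,d\eta\le A\int_0^\pi P_yq_y\,d\eta.\]
Insert this in (\ref{expand}) and put $k=Ah$. Then
\[m_\theta(t+h)\le\mu(s)+k\mu'(s)+k^2\Big(\mathcal E_s(q)+2\int_0^\pi P_yq_y\,d\eta\Big)+O(|h|^3).\]
By (\ref{expand}) for the profile $\theta\equiv\pi$, the right side is $\mathcal E_{s+k}(P+kq)+O(|h|^3)$. So (\ref{model}) yields $m_\theta(t+h)\le\mu(s+Ah)+O(|h|^3)$, and (\ref{support}) follows from (\ref{ml}).
\end{proof}

\section{Proof of Theorem \ref{order}}\label{section4}

\begin{proof} The strong Markov property and (\ref{beur}) give $W_D(\beta)\le2\sqrt{\alpha/\beta}\,W_D(\alpha)$ for $\dist(0,\partial D)\le\alpha\le\beta$. Under (1), $W_D$ is positive, and hence bounded below on bounded intervals. Thus (1) implies (2).

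For the converse we build a spiral chain of rooms joined by gates. The letters $c$ and $C$ denote positive absolute constants.

\textbf{Step 1: The scales.} Let $V(t)=e^{t/2}w(e^t)$. Replacing $V$ by $\inf_{[0,t]}V/V(0)$, we may assume that $V$ is nonincreasing and right-continuous, with $V(0)=1$. Let $N>1$ be an absolute constant, to be fixed in Step 4. Put
\[t_0=0,\qquad t_k=\sup\{t\ge0:V(t)>N^{-k}\},\quad k\ge1.\]
If some $t_k$ is infinite, the construction stops at the first such index. Otherwise $t_k\to\infty$. In either case,
\begin{equation}\label{levels}
N^{-k}<V(t)\le N^{1-k},\qquad t_{k-1}\le t<t_k.
\end{equation}
Some of these intervals may be empty. Define
\[\delta_0=1,\qquad\delta_k=\min(1,t_k-t_{k-1}),\qquad s_k=\sup_j2^{-|j-k|}\delta_j.\]
Then $s_0=1$, $\delta_k\le s_k\le1$ and $\frac12\le s_{k+1}/s_k\le2$. Bounding the supremum by the sum, we also get
\begin{equation}\label{sum}
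\sum_{i=j}^ks_i\le4+3\sum_{i=j}^k\delta_i.
\end{equation}

\textbf{Step 2: The domain.} Let $y_0=0$ and $y_{k+1}=y_k+s_k/4$. Consider the rectangles
\[R_0=(-5,0)\times(y_0,y_1),\qquad R_k=(t_{k-1}-3s_k,\,t_k)\times(y_k,y_{k+1}).\]
Put $\Omega_k=R_k$, unless $k\ge1$ and $t_k-t_{k-1}>10$. In that case put
\[\Omega_k=R_k\cup\big((t_{k-1}+1,\,t_k-4)\times(y_k-\pi,y_k+\pi)\big).\]
For $k\ge1$ let $G_k$ be the open horizontal segment with center $\zeta_k=t_{k-1}-s_k+iy_k$ and half-length $r_k\in(0,s_k/100]$. It lies on the common boundary of $R_{k-1}$ and $R_k$.

The exponential function is injective on the union of all the $\Omega_k$ and $G_k$. Indeed, no vertical line meets both a rectangle of height $2\pi$ and another room. If a vertical line meets $R_j$ and $R_k$, where $j<k$, then $t_{k-1}-t_j<3$. Hence $\sum_{i=j}^k\delta_i\le5$, and (\ref{sum}) gives $y_{k+1}-y_j\le19/4<2\pi$. It follows that
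\[D=\{|z|<e^{-4}\}\cup\exp\Big(\bigcup_{k\ge0}\Omega_k\cup\bigcup_{k\ge1}G_k\Big)\]
is a chain of simply connected domains, consecutive ones being joined along one crosscut. So $D$ is simply connected. We identify the rooms with their images in $D$.

\textbf{Step 3: Estimates.} Let $\Gamma_k\subset R_k$ be the upper semicircle with center $\zeta_k$ and radius $s_k/10$, and let $a_k=\omega_D(0,\Gamma_k)$. Among the gate sizes, $a_k$ depends only on $r_1,\dots,r_k$. It is continuous in $r_k$ and tends to $0$ with $r_k$.

The component of $D\setminus\Gamma_k$ containing $0$ lies in $\{|z|<e^{t_{k-1}}\}$. By (\ref{beur}) and the strong Markov property,
\begin{equation}\label{upper}
W_D(e^t)\le2a_ke^{-(t-t_{k-1})/2},\qquad t\ge t_{k-1}.
\end{equation}

In the same component let $h=\omega_D(\cdot,\Gamma_k)$, and let $h_0$ be the probability that the first visit to $\Gamma_k$ occurs in its middle third and before leaving $D$. Consider the concentric semicircle of radius $s_k/20$. On it, $h\le C(y-y_k)/s_k$, because $h\le1$ and $h$ vanishes on the straight boundary near its ends. On it also $h_0\ge c(y-y_k)/s_k$, by comparison with the half-disk bounded by $\Gamma_k$. The maximum principle gives $h_0(0)\ge ca_k$.

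We now continue from the middle third of $\Gamma_k$. If $t_k-t_{k-1}\le10$, then $t_k-t_{k-1}\le10s_k$, so the sides of $R_k$ have bounded ratio and Harnack chains of bounded length suffice. Otherwise $s_k=1$. We then use such chains at the two ends of $\Omega_k$, together with the fact that Brownian motion started on the midline of a strip of width $2\pi$ advances a distance $d$, arriving in the middle half of the strip, with probability at least $ce^{-d/2}$. This bound persists if the strip is closed off one unit behind the starting point. In both cases we obtain
\begin{align}
W_D(e^t)&\ge c_0a_ke^{-(t-t_{k-1})/2}&&\text{for }t_{k-1}\le t<t_k,\label{lower}\\
a_{k+1}&\ge c_0a_ke^{-(t_k-t_{k-1})/2}&&\text{if }r_{k+1}=s_{k+1}/100.\label{next}
\end{align}
The constant $c_0\in(0,1)$ is absolute, because $\frac12\le s_{k+1}/s_k\le2$. In particular, it does not depend on $N$.

\textbf{Step 4: The gates.} Take $N=1/c_0$ and $r_1=s_1/100$. Then $c\le a_1\le1$. By (\ref{next}) and the intermediate value theorem, we can choose $r_2,r_3,\dots$ successively so that
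\[a_k=a_1N^{1-k}e^{-t_{k-1}/2}.\]
By (\ref{levels}), (\ref{upper}) and (\ref{lower}), $cV(t)\le e^{t/2}W_D(e^t)\le CV(t)$ for every $t\ge0$.
\end{proof}

\section{Proof of Theorem \ref{unique}}\label{section5}

\begin{proof} If the common function equals $1$ on $(0,R)$, both domains contain $\{|z|<R\}$. Otherwise their boundaries have the same distance from $0$, which is less than $R$, and we normalize it to be $1$. If the common function vanishes at $1$, both domains equal $\mathbb D$.

In the remaining case $D_i=D_{\theta_i}$. Let $[0,T)$ be the set of $t\in[0,\log R)$ with $W_{D_1}(e^t)>0$. Neither domain meets $\{e^T\le|z|<R\}$, so we must show that $\theta_1=\theta_2$ on $[0,T)$. By (\ref{ml}), $m_{\theta_1}=m_{\theta_2}=:m$ on this interval, and by (\ref{disk}), $\theta_1(0)=\theta_2(0)$.

The profile $\theta=\min(\theta_1,\theta_2)$ is nonincreasing, and $m_\theta(0)=m(0)$. By Lemma \ref{compare}(1), $dm_\theta\le dm$ on each of the sets $\{\theta=\theta_1\}$ and $\{\theta=\theta_2\}$. These sets cover $(0,T)$, so $m_\theta\le m$. On the other hand, $\theta\le\theta_i$ gives $m_\theta\ge m$. The case of equality in the monotonicity property now shows that $\theta_1=\theta=\theta_2$.
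\end{proof}

\section{Proof of Theorem \ref{exact}}\label{section6}

The construction uses step profiles. Approximation by step data also appears in work on exit distributions \cite{SW,BW} and in Anulova's solution of the inverse first-passage problem \cite{An}. In our setting, Lemma \ref{concave} is what guarantees that each step can be taken.

\begin{proof} If $W_D=w$, then $\dist(0,\partial D)=1$, and (\ref{BN}) gives $L(t)\ge t$. Assume this inequality from now on. Then $L$ is continuous and increasing, and $1\le L'_+(0)<\infty$.

\textbf{Step 1: Step profiles.} Fix a small $h>0$ and put $t_j=jh$. As long as $t_{j+1}<T$, we choose numbers $\pi\ge\beta_0\ge\dots\ge\beta_j>0$ so that
\begin{equation}\label{grid}
\ell_j(t_{j+1})=L(t_{j+1}).
\end{equation}
Here $\ell_j$ is the function $\ell_\theta$ of the profile equal to $\beta_i$ on $[t_i,t_{i+1})$ for $i<j$, and to $\beta_j$ on $[t_j,\infty)$.

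The left side of (\ref{grid}) is continuous in $\beta_j$. It tends to infinity as $\beta_j\to0$, because the Cauchy--Schwarz inequality on vertical segments gives
\begin{equation}\label{cs}
m_\theta(t')\ge(t'-t)/\theta(t),\qquad t<t',
\end{equation}
for every nonincreasing profile. So it suffices to check that the largest allowed value of $\beta_j$ gives $\ell_j(t_{j+1})\le L(t_{j+1})$.

For $j=0$, the choice $\beta_0=\pi$ gives $\ell_0(h)=h\le L(h)$. For $j\ge1$, the choice $\beta_j=\beta_{j-1}$ gives $\ell_j=\ell_{j-1}$, which is concave on $[t_{j-1},\infty)$ by Lemma \ref{concave}. Monotonicity and the earlier steps give $\ell_{j-1}(t_{j-1})\ge L(t_{j-1})$. Since $L$ is convex,
\[\ell_{j-1}(t_{j+1})\le2\ell_{j-1}(t_j)-\ell_{j-1}(t_{j-1})\le2L(t_j)-L(t_{j-1})\le L(t_{j+1}).\]
Thus the construction continues. It produces a nonincreasing profile $\theta_h$ with
\[L(t_j)\le\ell_{\theta_h}(t)\le L(t_{j+1}),\qquad t_j\le t<t_{j+1}<T.\]

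\textbf{Step 2: Existence.} By Helly's theorem, along a sequence $h\to0$ the profiles $\theta_h$ converge to a nonincreasing right-continuous function $\theta$ at its points of continuity in $(0,T)$. Since $\ell_{\theta_h}\to L$, inequality (\ref{cs}) shows that $\theta>0$ on $[0,T)$. At each point of continuity $t>0$ we have $K_t(\theta_h)\to K_t(\theta)$ in the Hausdorff metric, and hence $\ell_\theta(t)=L(t)$. By right-continuity this holds on all of $[0,T)$. So the starlike domain $D_\theta$ satisfies $W_{D_\theta}=w$.

\textbf{Step 3: The starlike core of a solution.} Now let $\vartheta$ be any profile on $[0,T)$ with $\ell_\vartheta=L$. By Theorem \ref{unique}, it remains to show that $\vartheta$ is nonincreasing. Changing notation, put
\[\theta(t)=\min_{[0,t]}\vartheta,\qquad\ell=\ell_\theta,\qquad Y=\log(\ell/L)\quad\text{on }(0,T).\]
Then $\theta\le\vartheta$ is a nonincreasing profile, and $Y\ge0$. We shall prove that $Y=0$. The case of equality in the monotonicity property then gives $\vartheta=\theta$.

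By lower semicontinuity, the set $Z=\{\theta=\vartheta\}$ is closed in $[0,T)$, and $\theta$ is constant on $[a,b)$ for each component $(a,b)$ of its complement. By (\ref{disk}), $\theta(0)=\vartheta(0)=\pi$. So no such component has $a=0$. For $t>0$ write
\[a=a(t)=\max(Z\cap[0,t])>0.\]

The function $m_\vartheta=\mu\circ L$ is locally Lipschitz on $(0,T)$. By Lemma \ref{compare}(1) on $Z$ and Lemma \ref{concave} off $Z$, the measure $dm_\theta$ is absolutely continuous. Hence $\ell$ and $Y$ are locally absolutely continuous on $(0,T)$. Moreover, for almost every $t$,
\begin{equation}\label{start}
\mu'(\ell(a))\,\ell'_+(a)\le\mu'(L(a))\,L'_+(a).
\end{equation}
For $t\in Z$ this follows from Lemma \ref{compare}(1). For $t\notin Z$ it follows from Lemma \ref{compare}(2) and Lemma \ref{dini}. Put
\[\rho=\frac{L(a)}{L'_+(a)}\le a,\qquad\kappa=\frac{\mathcal K(\ell(a))}{\mathcal K(L(a))}\le1.\]
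By (\ref{start}) and (\ref{ratio}), $\ell'_+(a)/\ell(a)\le\kappa/\rho$. On $[a,t]$ the function $\ell$ is concave and $L$ is convex. Thus $\ell(t)\ge\ell(a)+\ell'(t)(t-a)$ and $\ell'(t)\le\ell'_+(a)$, while the opposite inequalities hold for $L$. Consequently, for almost every $t$,
\begin{equation}\label{Y}
Y'(t)\le\frac1{\rho/\kappa+t-a}-\frac1{\rho+t-a}\le-\frac{\rho(1-\kappa)}{t^2}\le0.
\end{equation}

\textbf{Step 4: An estimate for small $t$.} Let $\varepsilon=\pi-\theta(t)=\pi-\vartheta(a)$. By (\ref{disk}),
\[\varepsilon\le\pi\big(1-w(e^a)\big)\le L(a)\le Ca\]
for small $t$. From here on, constants may depend on $L$ and $\vartheta$.

The set $\{|z|\le e^t\}\setminus D_\theta$ lies in the image under $\exp$ of the rectangle $[0,t]\times[\pi-\varepsilon,\pi+\varepsilon]$. This rectangle lies in the closed ellipse, possibly degenerate, with center $t+i\pi$ and semi-axes $A=\sqrt{t(t+\varepsilon)}$ and $B=\sqrt{\varepsilon(t+\varepsilon)}$. Let $H$ be the harmonic measure of this ellipse in the half-plane $\{x<t\}$. The conformal map of the half-plane less the ellipse onto the half-plane, with derivative $1$ at infinity, takes the elliptic arc onto a segment of length $2(A+B)$. So $\int_{\mathbb R}H(x+iy)\,dy\to2(A+B)$ as $x\to-\infty$.

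The probability of hitting some translate of the ellipse by a multiple of $2\pi i$ is at most $\sum_nH(\zeta+2\pi in)$. Averaging over a period and letting $x\to-\infty$, we get
\[1-W_{D_\theta}(e^t)\le\frac{A+B}\pi\le\frac{(\sqrt t+\sqrt\varepsilon)^2}\pi.\]
The left side is $(1+o(1))\ell(t)/\pi$ as $t\to0$. Since $L(t)\ge t$, we conclude that
\begin{equation}\label{small}
Y(t)\le2\log\Big(1+C\sqrt{a(t)/t}\Big)+o(1),\qquad t\to0.
\end{equation}

\textbf{Step 5: Uniqueness.} Suppose that $Y$ is not identically zero. By (\ref{Y}), $Y\ge Y_0>0$ near $0$. By (\ref{small}), $Y$ is bounded near $0$, and $a(t)\ge ct$ for small $t$. As $t\to0$ we have $\rho/a\to1$, and (\ref{mu}) gives
\[1-\kappa=\frac{\mathcal K(L(a))-\mathcal K(\ell(a))}{\mathcal K(L(a))}=\frac{Y(a)+o(1)}{\log(1/a)+O(1)}\ge\frac c{\log(1/t)}.\]
Therefore (\ref{Y}) yields
\[Y'(t)\le-\frac c{t\log(1/t)}\]
for almost every small $t$. The right side is not integrable at $0$, which contradicts the boundedness of $Y$. Hence $Y=0$, and the proof is complete.
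\end{proof}

\begin{proof}[Proof of Corollary \ref{many}] For $1\le n\le N$, apply Theorem \ref{exact} to the function $L(t/n)$ on $[0,nT)$. We obtain a starlike circularly symmetric domain $\Delta_n$, whose only boundary point on the unit circle is $-1$. The domain $D_n=\{z:z^n\in\Delta_n\}$ is starlike. Composing harmonic measure with $z^n$ gives
\[W_{D_n}(\alpha)=W_{\Delta_n}(\alpha^n)=w(\alpha).\]
The domain $D_n$ is invariant under rotation by $2\pi/n$, and it has exactly $n$ boundary points on the unit circle. So exactly $n$ rotations about $0$ preserve it. For $L(t)=2t$ and $T=\infty$ we have $\Delta_2=\mathbb C\setminus(-\infty,-1]$, and $D_2$ is a rotation of the doubly slit plane.
\end{proof}

\end{document}
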